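\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Rubio de Francia weights]{A Bellman function obstruction to the description of Rubio de Francia weights: the instability of the $L^2$ estimate under smooth changes of variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the weights $w$ for which Rubio de Francia's square functions are bounded on $L^2(w)$. The conjecture that these are the $A_1$ weights was recently disproved. Using remodeling and a Bellman function, we show that no other condition of Muckenhoupt type describes them: a smooth change of variable preserves this class of weights only if it is affine.
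\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Rubio de Francia \cite{R85} proved that the square function
$$
S_\Om f:=\Big(\sum_{I\in\Om}|S_If|^2\Big)^{1/2},\qquad \widehat{S_If}:=1_I\hat f,
$$
of an arbitrary family $\Om$ of disjoint intervals is bounded on $L^p(w)$ if $p>2$ and $w\in A_{p/2}$. He conjectured the same for $p=2$ and $w\in A_1$. This is true for congruent intervals \cite{R83} and for the weights $|x|^{-\al}$, $0<\al<1$ \cite{R89}. Kr\'ol \cite{K14} obtained the weak type estimate. Di Plinio, Fl\'orez-Amatriain, Parissis and Roncal \cite{DFPR} proved the conjecture for even decreasing weights and in the Walsh model. Very recently Shakhmurov and Shahmurov \cite{SS} disproved it, and Kr\'ol \cite{K26} also gave a counterexample. Fl\'orez-Amatriain \cite{F} deduced from \cite{SS} that the estimate remains false when $w$ on the right is replaced by any Orlicz maximal function of $w$.

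The condition $A_{p/2}$ is necessary for all $p\ge2$ (see Section \ref{metric}). So the one weight problem is solved for $p>2$, and the counterexamples leave it open for $p=2$. Let $\RR$ be the class of weights such that
\begin{equation}
\label{RdF}
\int(S_\Om f)^2w\le C\int|f|^2w
\end{equation}
for all $f\in L^2(\R)$ and all $\Om$, with $C$ independent of both. We know that $\RR\subsetneq A_1$. Which condition should replace $A_1$?

Here we show that the expected kind of answer does not exist. By a \emph{change of variable} we mean a $C^2$ diffeomorphism $\psi$ of $\R$ with bounded $\psi'$ and $1/\psi'$. The conditions $A_p$, their Poisson versions, the reverse H\"older conditions, and the conditions $M_Aw\le Cw$ with an Orlicz maximal function $M_A$ are all preserved when $w$ is replaced by $w\circ\psi$. The class $\RR$ is not.

\begin{thm}
\label{main}
For every $\e>0$ there is a weight $w$ with $[w]_{A_1}\le1+\e$ such that

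1) $w\notin\RR$;

2) $w\circ\psi\in\RR$ for every change of variable $\psi$ with $\psi(0)=0$ and $\psi''(0)\ne0$.
\end{thm}

\begin{cor}
\label{rigid}
A change of variable $\psi$ satisfies $u\circ\psi\in\RR$ for all $u\in\RR$ if and only if it is affine. Hence no condition on weights that is invariant under even one non-affine change of variable is necessary and sufficient for \eqref{RdF}.
\end{cor}

Assertion 1) alone is the result of \cite{SS,K26}. What is new is that a counterexample can be repaired by an arbitrarily small amount of curvature. The reason is that \eqref{RdF} depends on the additive structure of the set where the weight is large. We do not give a necessary and sufficient condition for \eqref{RdF}. We show that any such condition has to detect this structure, and we prove two sufficient conditions, one metric (Theorem \ref{FS}) and one additive (Theorem \ref{sidon}).

The method has parallels with the work of Nazarov, Reznikov, Vasyunin and Volberg \cite{NRVV} on the weak type $A_1$ conjecture. There a Bellman inequality governs one generation of a model, and remodeling (see also \cite{NV}) places the generations at widely separated scales, where they become nearly independent, while the $A_1$ characteristic stays under control. We use such a separation of scales both for the lower and for the upper estimate. Lacunary products already appear in \cite{SS}. Remodeling was used in \cite{ALSU} to show that two weight inequalities for a single Riesz transform are unstable under bi-Lipschitz maps; for one weight, the estimates for singular integrals are of course stable. Corollary \ref{rigid} is analogous to the theorems of Beurling--Helson \cite{BH} and Lebedev--Olevskii \cite{LO} on changes of variable in Fourier multipliers.

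The paper goes as follows. We start with the easier, metric, part of the problem. Then we introduce weights built on trees. We find a Bellman function and use it to prove \eqref{RdF} for trees without additive structure. Next we build by remodeling a tree of sumsets for which \eqref{RdF} fails. In the last section we check that curvature turns this tree into one of the first kind.

\section{Metric conditions}
\label{metric}

We write $e(t):=e^{2\pi it}$ and $\hat f(\xi):=\int f(x)e(-x\xi)\,dx$. Put $\Phi(t):=(1+|t|)^{-3}$ and $\Phi_r(t):=r\Phi(rt)$; these are probability densities. As usual, $M$ is the uncentered maximal operator and $[w]_{A_1}:=\|Mw/w\|_\infty$.

A \emph{family} is a finite collection of bounded intervals with disjoint interiors. It is enough to test \eqref{RdF} on these. If \eqref{RdF} fails, then by translating families with larger and larger constants we get one countable $\Om$ with unbounded $S_\Om$. The class $\RR$ contains the constants. It is closed under sums, under passing to a comparable weight, and under affine changes of variable.

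By Plancherel's theorem in $\theta$,
$$
\frac1L\int_\R|S_{[\theta,\theta+L]}f(x)|^2d\theta=\int|f(y)|^2\,\frac{\sin^2\pi L(x-y)}{\pi^2L(x-y)^2}\,dy .
$$
The left side is an average of $(S_\Om f)^2$ over partitions into intervals of length $L$. So a uniform bound on $L^p(w)$, $p\ge2$, makes the averages over intervals uniformly bounded on $L^{p/2}(w)$. This is the condition $A_{p/2}$.

\subsection{A majorant}

Let $J$ run over the components of the open set $\{Mw>t\}$, and put
$$
\mu_t(x):=\sum_J\Big(1+\frac{\dist(x,J)}{|J|}\Big)^{-2},\qquad \NN w(x):=\int_0^\infty\min\{1,\mu_t(x)\}\,dt .
$$
An unbounded $J$ contributes $1$ to the Marcinkiewicz sum $\mu_t$. The next theorem is a short variation on the local orthogonality arguments of \cite{R85,DFPR}.

\begin{thm}
\label{FS}
If $w\in A_1$, then $\int(S_\Om f)^2w\le C\int|f|^2\NN w$, where $C$ depends only on $[w]_{A_1}$.
\end{thm}

\begin{proof}
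We use two classical facts for $w\in A_2$. The projections $S_I$ are uniformly bounded on $L^2(w)$ \cite{HMW}, and $\int|g|^2w\le C\sum_\Delta\int|S_\Delta g|^2w$, where $\Delta$ runs over the intervals $\pm[2^k,2^{k+1}]$ \cite{Ku}. The constants depend only on $[w]_{A_2}$.

Split the left half of each $I=[z,z']\in\Om$ into the intervals $\om=z+2^{-k}|I|\,[1,2]$, $k\ge2$, and split the right half symmetrically. The doubles $2\om$ have bounded overlap. Let $T_\om$ have the symbol $m_\om$, a translated and dilated copy of a fixed smooth bump, equal to $1$ on $\om$ and supported in $2\om$. The two facts give
$$
\int(S_\Om f)^2w\le C\sum_\om\int|T_\om f|^2w\le C\sum_\om\int|T_\om f|^2\,(w*\Phi_{|\om|}) .
$$
In the last step we reproduced $T_\om f$ by convolution with a kernel bounded by $C\Phi_{|\om|}$ and applied the Cauchy--Schwarz inequality. Now $w*\Phi_{|\om|}(x)\le CMw(y)$ whenever $|y-x|\le1/|\om|$. Hence the right side is at most $C\int_0^\infty Q_t(f)\,dt$, where
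$$
Q_t(f):=\sum_J\ \sum_{|\om|\ge1/|J|}\ \int_J|T_\om f|^2 .
$$
Clearly $Q_t(f)\le C\|f\|_2^2$. For a bounded $J$ and a finite sum over $|\om|\ge1/|J|$ we have $\|(\sum c_\om m_\om)'\|_2^2\le C|J|\sum|c_\om|^2$. By duality and Plancherel's theorem,
$$
\sum_{|\om|\ge1/|J|}|T_\om g(x)|^2\le C|J|\int\frac{|g(y)|^2}{|x-y|^2}\,dy .
$$
We apply this to $g=f1_{\R\setminus3J}$, and we use the $L^2$ bound for $f1_{3J}$ and for unbounded $J$. This gives $Q_t(f)\le C\int|f|^2\mu_t$. Splitting $f$ according to whether $\mu_t>1$, we get $Q_t(f)\le C\int|f|^2\min\{1,\mu_t\}$.
\end{proof}

For $w=|x|^{-\al}$, $0<\al<1$, the set $\{Mw>t\}$ is the interval $|x|<c\,t^{-1/\al}$, and so $\NN w\le Cw$. We recover the result of \cite{R89}:
\begin{equation}
\label{power}
\int(S_\Om f)^2\,|x-u|^{-\al}dx\le C_\al\int|f|^2|x-u|^{-\al}dx,\qquad u\in\R .
\end{equation}

\noindent{\bf Remark.} We have $(\int_0^\infty h)^p\le p\int_0^\infty t^{p-1}h(t)\,dt$ for $0\le h\le1$ and $p\ge1$. Therefore $\|\NN w\|_p^p\le3\|Mw\|_p^p$. Thus $\NN$ is bounded on $L^p$ for $p>1$, although it gives the endpoint estimate that is impossible for Orlicz maximal functions.

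\subsection{Distant supports}

\begin{lm}
\label{far}
If $f=0$ on $(x-r,x+r)$, then $(S_\Om f(x))^2\le\|f\|_2^2/r$.
\end{lm}

\begin{proof}
Let $x=0$, and let $F$ be the Fourier transform of $f(y)/(-2\pi iy)$. Then $F'=\hat f$ and $S_{[z,z']}f(0)=F(z')-F(z)$. For real $s,t$ we have $(s-t)^2\le2\big|s|s|-t|t|\big|$. Applying this to the real and imaginary parts of $F$, we get $|F(z')-F(z)|^2\le4\int_z^{z'}|F||F'|$. It remains to sum over $\Om$ and to use $\|F\|_2\le\|f\|_2/(2\pi r)$.
\end{proof}

\section{Trees and their weights}
\label{trees}

A \emph{tree} $Y$ consists of finite nonempty sets $Y_j\subset\R$ and scales $\ell_j>0$, $j\ge j_0\ge0$. The set $Y_{j_0}$ is a single point. Every $a\in Y_{j+1}$ has one parent $u\in Y_j$, and we write $a\prec u$. A point may have no children. Put
$$
d_{j_0}:=1,\qquad d_{j+1}:=\ell_j^3,\qquad \e_j:=\frac{2^{-j}}{100\,\#Y_j}\,.
$$
We require the following.

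\smallskip

(T1) If $a\prec u\in Y_j$, then $3\ell_j\le a-u\le6\ell_j$.

(T2) Distinct points of $Y_j$ are at least $d_j$ apart.

(T3) $\ell_j\le\e_j^4d_j$.

\smallskip

\noindent Points with the same parent are called siblings. We call $Y$ a \emph{Sidon tree} if, in addition,

\smallskip

(T4) $|(a-b)-(a'-b')|\ge d_j$ for any two different ordered pairs $(a,b)$, $(a',b')$ of distinct siblings in $Y_j$. The two pairs may have different parents.

\smallskip

If $a\prec u\in Y_j$, then
\begin{equation}
\label{nest}
[a-\e_{j+1}d_{j+1},\,a+\e_{j+1}d_{j+1}]\subset[u+2\ell_j,\,u+7\ell_j]\subset[u-\e_j^3d_j,\,u+\e_j^3d_j].
\end{equation}
So all descendants of $u$ lie in $[u+2\ell_j,u+7\ell_j]$. Moreover, the intervals $[u-\ell_j,u+\ell_j]$, $u\in Y_j$, $j\ge j_0$, are pairwise disjoint. We call them \emph{spikes}.

Fix $0<\al<1$. Put $v(t):=(|t|^{-\al}-1)_+$, and for $u\in Y_j$ let $v_u(x):=v((x-u)/\ell_j)$. Let $V_j:=\sum_{u\in Y_j}v_u$. The weight of the tree is
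\begin{equation}
\label{weight}
w_Y(x):=1+\sum_jV_j(x)=\max\Big\{1,\ \sup_j\max_{u\in Y_j}\Big(\frac{\ell_j}{|x-u|}\Big)^\al\Big\}.
\end{equation}

\begin{lm}
\label{A1}
For every tree, $[w_Y]_{A_1}\le Q_\al:=[1+v]_{A_1}$. Moreover, $Q_\al\to1$ as $\al\to0$.
\end{lm}

\begin{proof}
Let $J$ be an interval containing $x$. Outside the spikes $w_Y=1$. Let $J'$ be the intersection of $J$ with the spike of $u$. If $x\in J'$, the average of $w_Y=1+v_u$ over $J'$ is at most $Q_\al w_Y(x)$. If $x\notin J'$, then $J'$ contains an endpoint of the spike, so $\inf_{J'}(1+v_u)=1$ and the average is at most $Q_\al$. This proves the first claim. By Jensen's inequality, $Q_\al\le Q_{1/2}^{2\al}$ for $\al\le1/2$.
\end{proof}

\section{The Bellman function}
\label{bellman}

For a finite vector $p$ with nonnegative entries let $B(p):=(\sum_ap_a^2)^{1/2}$. This function is convex, increasing in each entry, and $1$-Lipschitz in the $\ell^1$ norm. For a finite collection of functions put
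$$
\B\big((f_a)_a\big):=\int_\R B\big((|\hat f_a(\xi)|^2)_a\big)\,d\xi,\qquad 0\le\B\big((f_a)_a\big)\le\sum_a\|f_a\|_2^2 .
$$
We will see that $\B$ essentially decreases when we pass from parents to children. Under the Sidon condition the decrease pays for all the interference between siblings.

\subsection{The main inequality}

Let $0<\rho\le s$. Let a finite set of points $a\in\R$ be divided into groups, some possibly empty, indexed by $u$. We write $a\prec u$ for membership, and we let $\Pi$ be the set of ordered pairs of distinct points from the same group. Suppose that the differences $a-b$, $(a,b)\in\Pi$, are more than $10s$ away from each other and from $0$.

Let $f_a\in L^2$ be supported in $[a-\rho,a+\rho]$. Let $h_u\in L^2$ vanish on $[a-3s,a+3s]$ for every $a\prec u$. Put
$$
g_u:=\sum_{a\prec u}f_a,\quad f_u:=g_u+h_u,\quad P:=\sum_a|\hat f_a|^2,\quad H:=\sum_u|\hat g_u|^2,\quad E:=\sum_a\|f_a\|_2^2 .
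$$

\begin{thm}
\label{MI}
For every measurable $\beta$ with $0\le\beta\le1$,
\begin{equation}
\label{mi}
\Big|\int\beta\,(H-P)\Big|\le\frac12\int\beta P+\B\big((f_u)_u\big)-\B\big((f_a)_a\big)+C\,\frac\rho s\,E .
\end{equation}
The constant $C$ is absolute; in particular, it does not depend on the number of points.
\end{thm}

\begin{proof}
Put $p_a:=|\hat f_a|^2$ and $D:=(\sum_{(a,b)\in\Pi}p_ap_b)^{1/2}$. These functions vary slowly. Indeed, let $F:=(e(a\xi)\hat f_a(\xi))_a$. Then $\int|F||F'|\le2\pi\rho E$. Since $p_a=|F_a|^2$ and $D$ is the Euclidean length of $(F_aF_b)_{(a,b)\in\Pi}$, both $\sum_a|p_a'|$ and $|D'|$ are at most $2|F||F'|$. Hence $\|D'\|_1\le4\pi\rho E$, and for every probability density $\kappa$
\begin{equation}
\label{flat}
\sum_a\|p_a*\kappa-p_a\|_1\le4\pi\rho E\int|\eta|\,\kappa(\eta)\,d\eta .
\end{equation}
Now take $\kappa(\xi):=s\kappa_0(s\xi)$, where $\kappa_0$ is a fixed even Schwartz probability density with $\hat\kappa_0$ supported in $[-1,1]$. Convolution with $\kappa$ annihilates the Fourier transform of any function that vanishes on $[-s,s]$. Recall also that $\hat f\,\overline{\hat g}$ is the Fourier transform of a function supported in $\operatorname{supp}f-\operatorname{supp}g$.

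\medskip

\noindent{\bf Estimate of the decrease of $\B$ from below.} By the assumptions on the supports, all cross terms disappear in
$$
|\hat f_u|^2*\kappa=\sum_{a\prec u}p_a*\kappa+|\hat h_u|^2*\kappa .
$$
Use Jensen's inequality, then the monotonicity of $B$, and then \eqref{flat}. We get
$$
\B\big((f_u)_u\big)\ge\int B\big((|\hat f_u|^2*\kappa)_u\big)\ge\int B\Big(\Big(\sum_{a\prec u}p_a\Big)_u\Big)-C\frac\rho sE .
$$
The last integrand equals $(B(p)^2+D^2)^{1/2}$. It is at most $P$, and so is $B(p)$. So it exceeds $B(p)$ by at least $D^2/(2P)$, which we read as $0$ where $P=0$. Therefore
\begin{equation}
\label{gain}
\int\frac{D^2}{2P}\le\B\big((f_u)_u\big)-\B\big((f_a)_a\big)+C\frac\rho sE .
\end{equation}

\medskip

\noindent{\bf Estimate of the interference from above.} We have $H-P=\sum_{(a,b)\in\Pi}\hat f_a\overline{\hat f_b}$. The term with index $(a,b)$ is the Fourier transform of a function supported within $2\rho$ of $a-b$. The differences are separated, so
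$$
|H-P|^2*\kappa=D^2*\kappa .
$$
This is the classical fourth moment identity for Sidon sets \cite{Ru}, and it is the only place where we need the differences to be distinct. By the Cauchy--Schwarz inequality and $\beta^2\le\beta$,
$$
\Big|\int\beta(H-P)\Big|=\Big|\int\big(\beta(H-P)\big)*\kappa\Big|\le\int(\beta*\kappa)^{1/2}(D^2*\kappa)^{1/2}.
$$
Minkowski's inequality gives
$$
(D^2*\kappa)^{1/2}(\xi)\le D(\xi)+\int|D'(\xi-t)|\Big(\int_{|\eta|\ge|t|}\kappa\Big)^{1/2}dt ,
$$
and the last term has $L^1$ norm at most $C\rho E/s$. Next,
$$
(\beta*\kappa)^{1/2}D\le\frac12(\beta*\kappa)P+\frac{D^2}{2P}\,.
$$
Finally, $\int(\beta*\kappa)P\le\int\beta P+C\rho E/s$ by \eqref{flat}. Together with \eqref{gain} this proves \eqref{mi}.
\end{proof}

\section{The estimate from above for Sidon trees}
\label{above}

\begin{thm}
\label{sidon}
If $Y$ is a Sidon tree, then $w_Y\in\RR$, with a constant depending only on $\al$.
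\end{thm}

\begin{proof}
Write $w=w_Y$, and fix $\Om$ and $f\in L^2(w)\subset L^2$. By Plancherel's theorem it is enough to bound $\sum_j\sum_{I\in\Om}\int|S_If|^2V_j$ by $C\int|f|^2w$.

By \eqref{nest}, the sets
$$
Z_j':=\{\e_j^3d_j<\dist(\cdot,Y_j)\le\e_j^2d_j\},\qquad Z_j'':=\{\e_j^2d_j<\dist(\cdot,Y_j)\le\e_jd_j\},\qquad j\ge j_0,
$$
are pairwise disjoint. So $f$ is the sum of two disjointly supported functions, one vanishing on all $Z_j'$ and the other on all $Z_j''$. We treat them separately. Thus we may assume that
\begin{equation}
\label{gap}
f=0\quad\text{on}\quad\{\rho_j<\dist(\cdot,Y_j)\le R_j\}\quad\text{for all }j,
\end{equation}
where $\rho_j=\e_jR_j$, and either $R_j=\e_j^2d_j$ for all $j$, or $R_j=\e_jd_j$ for all $j$. In both cases $\ell_j\le\e_j\rho_j$ and $\rho_{j+1}\le\e_{j+1}\ell_j$. For $u\in Y_j$ put
$$
f_u:=f1_{[u-\rho_j,u+\rho_j]},\qquad g_u:=\sum_{a\prec u}f_a,\qquad h_u:=f_u-g_u .
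$$
The functions $h_u$, taken over all generations, are restrictions of $f$ to disjoint sets.

\medskip

\noindent{\bf Short intervals.} Fix $I\in\Om$, and let $V$ be the sum of those $V_j$ for which $\ell_j<1/|I|$. The spikes are disjoint, so $\int_JV\le C|J|$ for every interval $J$ of length $1/|I|$. Let $F$ be $S_If$, modulated so that its spectrum is centered at $0$. Then $\|F'\|_2\le\pi|I|\|F\|_2$ and
$$
\sup_J|F|^2\le\frac1{|J|}\int_J|F|^2+2\int_J|F||F'| .
$$
Summing over a partition of $\R$ into such $J$, we obtain $\int|S_If|^2V\le C\|S_If\|_2^2$. So the pairs $(j,I)$ with $|I|<1/\ell_j$ contribute at most $C\|f\|_2^2$.

It remains to estimate $\sum_j\sum_{u\in Y_j}\int(S_{\Om_j}f)^2v_u$, where $\Om_j:=\{I\in\Om:|I|\ge1/\ell_j\}$. Only finitely many $\Om_j$ are nonempty. In the term with index $u$ we write $f=(f-f_u)+h_u+g_u$.

\medskip

\noindent{\bf The terms $f-f_u$ and $h_u$.} By Lemma \ref{far}, the functions $f-f_u$ contribute at most
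$$
C\sum_j\#Y_j\,\frac{\ell_j}{\rho_j}\,\|f\|_2^2\le C\|f\|_2^2 .
$$
Since $v_u\le(\ell_j/|x-u|)^\al\le w$, inequality \eqref{power} shows that the functions $h_u$ contribute at most $C\sum_u\int|h_u|^2w\le C\int|f|^2w$.

\medskip

\noindent{\bf The terms $g_u$.} Let $u\in Y_j$, $\ell=\ell_j$ and $|x-u|\le\ell$. The function $g_u$ is supported in $[u+2\ell,u+7\ell]$. Fix a smooth $\chi$ equal to $1$ on $[2,7]$ and supported in $[3/2,8]$, and put $\theta(y):=\chi((y-u)/\ell)/(x-y)$. Then $|\hat\theta(\xi)|\le C\Phi(\ell\xi)$. The formula for the Dirichlet kernel gives
$$
|S_Ig_u(x)|^2\le\sum_{z\in\partial I}|\widehat{g_u\theta}(z)|^2\le\frac C\ell\sum_{z\in\partial I}\int|\hat g_u(\xi)|^2\,\Phi(\ell(\xi-z))\,d\xi .
$$
Fix a nonzero smooth $\sigma$ with $0\le\sigma\le1$, supported in $(1/4,1/2)$, and put
$$
\sigma_j(\xi):=\sum_{[z,z']\in\Om_j}\big[\sigma(\ell_j(\xi-z))+\sigma(\ell_j(z'-\xi))\big],\qquad\beta_j:=\sigma_j^2*\Phi_{\ell_j}.
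$$
Each bump lies in its own interval $[z,z']$, at a distance between $1/(4\ell_j)$ and $1/(2\ell_j)$ from the nearer endpoint. So all the bumps, for all $j$, have disjoint supports, and
\begin{equation}
\label{sigma}
\sum_j\sigma_j^2\le1,\qquad|\sigma_j'|\le C\ell_j,\qquad\sum_{I\in\Om_j}\sum_{z\in\partial I}\Phi(\ell_j(\xi-z))\le C\beta_j(\xi).
\end{equation}
Put $H_j:=\sum_{u\in Y_j}|\hat g_u|^2$. As $\int v_u=C\ell_j$, the functions $g_u$ contribute at most $C\sum_j\int\beta_jH_j$.

The sum $\sum_j\beta_j$ need not be bounded. The Bellman function will let us replace $\beta_j$ by $\sigma_j^2$. Put
$$
P_j:=\sum_{a\in Y_{j+1}}|\hat f_a|^2,\qquad\B_j:=\B\big((f_u)_{u\in Y_j}\big).
$$
By (T2), (T4) and \eqref{gap}, Theorem \ref{MI} applies to the points of $Y_{j+1}$, grouped by parents, with $\rho=\rho_{j+1}$ and $s=R_{j+1}/3$. With $\Delta_j:=\B_j-\B_{j+1}+C\e_{j+1}\|f\|_2^2$ it gives
$$
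\int\beta_jH_j\le\frac32\int\beta_jP_j+\Delta_j,\qquad\frac12\int\sigma_j^2P_j\le\int\sigma_j^2H_j+\Delta_j .
$$
By \eqref{flat} with $\kappa=\Phi_{\ell_j}$, we also have $\int\beta_jP_j\le\int\sigma_j^2P_j+C\e_{j+1}\|f\|_2^2$. Hence
$$
\int\beta_jH_j\le3\int\sigma_j^2H_j+4(\B_j-\B_{j+1})+C\e_{j+1}\|f\|_2^2 .
$$
The sum over $j$ telescopes, and $0\le\B_j\le\|f\|_2^2$. So
\begin{equation}
\label{tele}
\sum_j\int\beta_jH_j\le3\sum_j\int\sigma_j^2H_j+C\|f\|_2^2 .
\end{equation}

Let $\Sigma_j$ be the multiplier with symbol $\sigma_j$. Then
$$
\int\sigma_j^2H_j\le2\sum_{u\in Y_j}\big(\|\Sigma_jf_u\|_2^2+\|h_u\|_2^2\big).
$$
By \eqref{gap}, $f_u=\chi_uf$ with $\chi_u(x):=\chi_0((x-u)/\rho_j)$, where $0\le\chi_0\le1$ is a fixed smooth function equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. On the Fourier side the commutator of $\Sigma_j$ and $\chi_u$ has the kernel $(\sigma_j(\xi)-\sigma_j(\eta))\hat\chi_u(\xi-\eta)$. So its norm is at most $C\ell_j/\rho_j\le C\e_j$. The functions $\chi_u$, $u\in Y_j$, have disjoint supports, and therefore
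$$
\sum_{u\in Y_j}\|\Sigma_jf_u\|_2^2\le2\|\Sigma_jf\|_2^2+C\,\#Y_j\,\e_j^2\|f\|_2^2 .
$$
By \eqref{sigma} and the disjointness of the $h_u$, the right side of \eqref{tele} is at most $C\|f\|_2^2$.
\end{proof}

\section{Remodeling. The amplification along sumsets}
\label{remod}

Now we go in the opposite direction and give all points of one generation the same pattern of children. For a bounded function $F$, an integrable $W\ge0$ and a bounded interval $\Lambda$, put
$$
\Gamma(F,W,\Lambda):=\sup_\Om\ \sum_{I\in\Om}\int\Big|\int_IF(\xi)e(x\xi)\,d\xi\Big|^2W(x)\,dx ,
$$
where the supremum is over families contained in $\Lambda$. This quantity is increasing in $W$ and superadditive in $\Lambda$. Its square root is a seminorm in $F$, bounded by $\|W\|_1^{1/2}\int_\Lambda|F|$. For a measure $\nu=\sum_{x\in X}\nu_x\delta_x$ on a finite set $X$ put
$$
\gamma(\nu,W):=\liminf_{L\to\infty}\ \inf_{|\Lambda|=L}\frac{\Gamma(\hat\nu,W,\Lambda)}L\,.
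$$
We call $\nu$ \emph{normalized} if $\sum|\nu_x|^2=1$.

\begin{lm}
\label{freeze}
Let $\gamma(\nu,W)\ge G\ge0$, and let $U$ be a bounded Lipschitz function. Then, as $\ell\to0$,
$$
\ell\,\Gamma\big(\hat\nu\,U(\ell\,\cdot),W,\Lambda/\ell\big)\ge G\int_\Lambda|U|^2-o(1),
$$
uniformly over all intervals $\Lambda$ of a given length.
\end{lm}

\begin{proof}
We may assume $G>0$. Let $0<G'<G$. Fix $L$ such that $\Gamma(\hat\nu,W,J)\ge G'L$ whenever $|J|=L$. On such an interval, with center $\xi_J$, we have $U(\ell\xi)=U(\ell\xi_J)+O(\ell)$. By the seminorm property,
$$
\Gamma\big(\hat\nu\,U(\ell\,\cdot),W,J\big)\ge G'L\,|U(\ell\xi_J)|^2-O(\ell).
$$
Place $\lfloor|\Lambda|/(\ell L)\rfloor$ consecutive intervals $J$ in $\Lambda/\ell$, add these inequalities and multiply by $\ell$. We get a Riemann sum, equal to $G'\int_\Lambda|U|^2-O(\ell)$. Finally, let $G'\to G$.
\end{proof}

\subsection{One generation}

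Put $t_i:=4+2^{-i}$, $i\ge1$.

\begin{lm}
\label{step}
For every integer $k\ge1$ there are $m\ge k$ and $\delta>0$ with the following property. Let $\nu$ be a normalized measure on a finite set $X$, and let $\gamma(\nu,W)\ge G$, where $0\le G\le k$. Then for every sufficiently small $\ell$ there is a normalized measure $\nu'$ on $X+\ell\{t_1,\dots,t_m\}$ such that
$$
\gamma(\nu',W')\ge G+\delta,\qquad\text{where}\quad W':=W+\sum_{x\in X}v\Big(\frac{\cdot-x}\ell\Big).
$$
\end{lm}

\begin{proof}
Choose $q\ge1$ with $v(1/(8q))\ge36(2k+1)$. The exponentials $e(-t_i\xi)$ span a dense subspace of $C[0,q]$. Indeed, the Fourier transform of a measure annihilating them is an entire function that vanishes on a convergent sequence. So there is
$$
U(\xi)=\sum_{i=1}^mc_i\,e(-t_i\xi)\qquad\text{with}\qquad|U-1|\le\frac14\quad\text{on }[0,q].
$$
Adding zero terms, we may assume that $m\ge k$ and $L:=2^m>q$. The function $U$ has period $L$, and $\int_0^L|U|^2=AL$, where $A:=\sum|c_i|^2$. Put
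$$
\nu':=A^{-1/2}\,\nu*\sum_{i=1}^mc_i\delta_{\ell t_i}.
$$
For small $\ell$ this measure is normalized. Its Fourier transform is $A^{-1/2}F$, where $F:=\hat\nu\,U(\ell\,\cdot)$.

Split the $n$-th period of $U$ into $\Lambda_n:=nL+[0,q]$ and $\Lambda_n':=nL+[q,L]$. In $\Lambda_n'/\ell$ we keep copies of the old families. By Lemma \ref{freeze},
\begin{equation}
\label{old}
\ell\,\Gamma(F,W',\Lambda_n'/\ell)\ge G\int_q^L|U|^2-o(1).
\end{equation}

In $\Lambda_n/\ell$ we take a single interval, $\Lambda_n/\ell$ itself. Put $F_n(y):=\int_{\Lambda_n}U(\xi)e(y\xi)\,d\xi$. Integration by parts gives $|F_n(y)|\le C/|y|$, uniformly in $n$. So for $x\in X$ and $|y|\le1$,
$$
\ell\int_{\Lambda_n/\ell}F(\xi)\,e\big((x+\ell y)\xi\big)\,d\xi=\sum_{x'\in X}\nu_{x'}F_n\Big(y+\frac{x-x'}\ell\Big)=\nu_xF_n(y)+O(\ell).
$$
Let $|y|\le1/(8q)$, and let $\xi_n$ be the center of $\Lambda_n$. For $\xi\in\Lambda_n$ we have
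$$
|U(\xi)e(y(\xi-\xi_n))-1|\le\frac14+\frac\pi8<\frac23 ,
$$
and hence $|F_n(y)|\ge q/3$. For the same $y$ we have $W'(x+\ell y)\ge36(2k+1)$. We integrate over these $y$ and sum over $x\in X$. Since $\int_0^q|U|^2\le2q$ and $G\le k$, this gives
\begin{equation}
\label{new}
\ell\,\Gamma(F,W',\Lambda_n/\ell)\ge(2k+1)q-o(1)\ge G\int_0^q|U|^2+q-o(1).
\end{equation}

The errors in \eqref{old} and \eqref{new} are uniform in $n$. Summing over the periods contained in a long interval, we get $\gamma(\nu',W')\ge G+q/(AL)-o(1)$. So we can take $\delta:=q/(2AL)$.
\end{proof}

\subsection{The tree of sumsets}
\label{constr}

We build a tree $X$ with $j_0=0$. It consists of consecutive blocks of generations, numbered $k=1,2,\dots$. Let $m_k$ and $\delta_k$ be given by Lemma \ref{step}. At each generation the scale $\ell_j$ is chosen after the set $X_j$. It has to be small enough for finitely many conditions, which always include (T3) and, in the $k$-th block,
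\begin{equation}
\label{small}
7\ell_j\le4^{-m_k}.
\end{equation}

The $k$-th block starts with a generation consisting of one point $z_k$. We take $\nu=\delta_{z_k}$, $W=0$, $G=0$, and apply Lemma \ref{step} repeatedly, putting
$$
X_{j+1}:=X_j+\ell_j\{t_1,\dots,t_{m_k}\}.
$$
The parent of $x+\ell_jt_i$ is $x$, and (T1) holds. Distinct points of $X_{j+1}$ are at least $2^{-m_k}\ell_j\ge2\ell_j^3$ apart, so (T2) holds as well. After finitely many steps we reach a generation $j$, the last one of the block, and a normalized measure $\nu$ on $X_j$ with $\gamma(\nu,W)\ge k$. Here $W$ is the sum of the $V_i$ over the earlier generations of the block.

Fix $\chi\in C_c^\infty(\R)$ with $\|\chi\|_2=1$, and an interval $\Lambda$ with $\int_\Lambda|\hat\chi|^2\ge3/4$. Put
$$
\varphi_k:=\nu*\tau^{-1/2}\chi(\cdot/\tau),\qquad\text{so that}\qquad\hat\varphi_k=\tau^{1/2}\,\hat\nu\,\hat\chi(\tau\,\cdot).
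$$
For small $\tau$ we have $\|\varphi_k\|_2=1$, and $\varphi_k$ vanishes on the spikes of all generations before $j$. By Lemma \ref{freeze} with $U=\hat\chi$, for small $\tau$ there is also a family $\Om_k$ with $\int(S_{\Om_k}\varphi_k)^2W\ge k/2$. Fix such a $\tau$, and require of all scales $\ell_i$, $i\ge j$, that
$$
\|\varphi_k\|_\infty^2\int V_i\le2^{-i-1}.
$$
Finally, choose $\ell_j$, pick one point $x\in X_j$, and let $X_{j+1}$ consist of its single child $z_{k+1}:=x+4\ell_j$. This starts the next block.

For the resulting tree, $\int|\varphi_k|^2w_X\le2$ and $\int(S_{\Om_k}\varphi_k)^2w_X\ge k/2$ for all $k$. We have proved

\begin{thm}
\label{bad}
The weight $w_X$ does not belong to $\RR$.
\end{thm}

The points $z_k$ converge. We translate the tree so that their limit is $0$. By \eqref{nest} and \eqref{small}, the $k$-th block and all later blocks lie in $[-4^{-m_k},4^{-m_k}]$.

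\section{Curvature destroys the sumsets}
\label{curv}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\al$ with $Q_\al\le1+\e$, and put $w:=w_X$. By Lemma \ref{A1} and Theorem \ref{bad}, only assertion 2) remains.

The class $\RR$ is invariant under dilations and the reflection, so we may assume $\psi'(0)=1$. Put $\zeta:=\psi^{-1}$. Then $\zeta(0)=0$, $\zeta'(0)=1$ and $\zeta''(0)\ne0$. So $0<c\le|\zeta''|\le C$ in a neighborhood of $0$. Let $Y_j:=\zeta(X_j)$, with the same scales and the same parents. We claim that, if $k_0$ is large, the generations of the blocks $k\ge k_0$ form a Sidon tree $Y$.

Let generation $j$ belong to the $k$-th block, $k\ge k_0$, and write $m=m_k$, $\ell=\ell_j$. All points under consideration lie in $[-4^{-m},4^{-m}]$, where $|\zeta'-1|\le C4^{-m}\le1/5$. Since $4\le t_i\le9/2$, and since (T2) holds for $X$ with a spare factor $2$, conditions (T1) and (T2) hold for $Y$. Condition (T3) is unchanged.

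If $j$ is the last generation of its block, then (T4) for $Y_{j+1}$ is vacuous. Otherwise the differences of siblings in $Y_{j+1}$ are
$$
\Delta(x;i,i'):=\int_{\ell t_{i'}}^{\ell t_i}\zeta'(x+s)\,ds,\qquad x\in X_j,\quad1\le i,i'\le m,\quad i\ne i'.
$$
We compare two of them.

\medskip

\noindent Case 1. The pairs $(i,i')$ are different. The numbers $t_i-t_{i'}=2^{-i}-2^{-i'}$ are distinct for distinct ordered pairs, as one sees from their signs and binary expansions. They are integer multiples of $2^{-m}$. Also $|\Delta(x;i,i')-\ell(t_i-t_{i'})|\le C4^{-m}\ell$. So for large $m$ the two differences are at least $2^{-m-1}\ell\ge\ell^3$ apart.

\medskip

\noindent Case 2. The pairs coincide and the parents $x\ne x'$ are different. For an affine $\zeta$ the two differences would be equal. Here $|x-x'|\ge d_j\ge\ell$, and $\zeta''$ has constant sign. Therefore
$$
|\Delta(x;i,i')-\Delta(x';i,i')|\ge c\,|x-x'|\,\ell\,|t_i-t_{i'}|\ge c\,2^{-m}\ell^2 .
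$$
For large $m$ this is at least $\ell^3$, because $\ell\le4^{-m}$.

\medskip

Since $m_k\ge k$, the claim follows. By Theorem \ref{sidon}, $w_Y\in\RR$. Now $|\psi(y)-x|$ is comparable to $|y-\zeta(x)|$, uniformly in $x$ and $y$. By \eqref{weight}, $w\circ\psi$ is comparable to
$$
w_Y(y)+\sum_j\sum_{x\in X_j}\Big(\frac{\ell_j}{|y-\zeta(x)|}\Big)^\al ,
$$
where the finite sum is over the generations of the blocks $k<k_0$. Each term of that sum is in $\RR$ by \eqref{power}. Hence $w\circ\psi\in\RR$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rigid}]
Affine maps preserve $\RR$. Suppose that $\psi$ is not affine. After composing with translations we may assume that $\psi(0)=0$ and $\psi''(0)\ne0$. Then $\psi^{-1}$ has the same two properties. For the weight $w$ of Theorem \ref{main} we get $u:=w\circ\psi^{-1}\in\RR$, while $u\circ\psi=w\notin\RR$.
\end{proof}

\end{document}
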